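\documentclass[twocolumn,amsmath,amssymb,aps,pre,floatfix,10pt]{revtex4-1}

\begin{document}

\title{Proof of a phase transition in the majority-vote model on weakly diluted Archimedean lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The majority-vote model with noise is analyzed rigorously on periodically diluted Archimedean lattices.
On the square lattice, a phase transition is proved when a fixed cluster of eleven bonds is removed from every $L\times L$ square, however large $L$ is.
Each of the eleven Archimedean lattices is also shown to have a connected periodic subgraph with a phase transition that lacks an arbitrarily small fraction of the sites and bonds.
To our knowledge, these are the first proofs of order in this model on undirected two-dimensional lattices.
Unlike the phases of the Ising ferromagnet, the two ordered phases still coexist when the up-down symmetry is broken.
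The undiluted lattices and the critical exponents are not settled here.
\end{abstract}

\maketitle

\section{Introduction}

The theory of the two-dimensional (2D) Ising model rests on a theorem: long-range order exists at low temperature \cite{Peierls}.
Its proof uses the Boltzmann weight of a domain wall.
Models of opinion formation usually violate detailed balance and have no such weight, so even the existence of an ordered phase is difficult to establish.

The majority-vote model (MVM) is a standard example.
Up-down symmetry suggests that its critical behavior is that of the Ising model \cite{Grinstein}, and simulations supported this on the square \cite{Oliveira}, triangular, and honeycomb lattices \cite{Acuna}.
Yu \cite{Yu} located the critical noise on all eleven Archimedean lattices and found Ising exponents in every case.
Random site dilution of the square lattice has been simulated as well \cite{Crokidakis}.
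In all of these works, the transition itself is inferred from finite samples.

Rigorous results are confined to other geometries.
Noisy majority voting is known to be nonergodic on regular trees, by work of Bramson and Gray that was completed by Ding and Huang \cite{Ding}, and it has been studied on other nonamenable graphs \cite{DeGaspari}.
In the plane, order is proved for directed rules, such as Toom's vote among a site and two of its four neighbors \cite{Toom,Gray}, and for related rules with built-in anisotropy \cite{Chakraborty}.
Recently, Toom's rule was simulated by reciprocal couplings with tuned strengths and two heat baths \cite{Stahl}.
We know of no proof of order on any undirected 2D lattice where all sites simply follow the majority of their neighbors.

In this work, such a proof is given for lattices that differ from the Archimedean ones in an arbitrarily small fraction of their sites and bonds.
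The update rule is exactly that of Refs.~\cite{Oliveira,Yu}.
The removed bonds act as ratchets, through which the noise itself drives an effective Toom rule.
A finite combinatorial criterion for this mechanism is proved first.
It is then verified for the square lattice with point-like defects, and for suitable subgraphs of all eleven lattices.

\section{Model and methods}

Every site of an infinite lattice carries a spin $\sigma_x=\pm1$ and receives independent Poisson streams of \emph{marks}.
A \emph{noise mark} sets the spin to $+1$ (rate $q_+$) or to $-1$ (rate $q_-$).
A \emph{vote} (rate $1-q_+-q_-$) sets it to the majority of the neighbors, and carries a fair coin that breaks a tie.
For unbiased noise, $q_+=q_-=q$, the flip rate is the usual one,
\begin{equation}
w_x=\frac12\Big[1-(1-2q)\,\sigma_x\,\mathrm{sgn}\Big(\sum_{y\sim x}\sigma_y\Big)\Big].
\end{equation}
Copies driven by the same marks preserve the ordering of configurations.
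The all-plus and all-minus states therefore converge to stationary states $\mu^+$ and $\mu^-$, and the model is ergodic exactly when $\mu^+=\mu^-$ \cite{Liggett}.
For unbiased noise, define the spontaneous magnetization and the critical noise by
\begin{equation}
m_x=\langle\sigma_x\rangle_{\mu^+},\qquad q_c=\sup\{q<1/2:\mu^+\ne\mu^-\}.
\end{equation}

Two standard facts about unbiased noise will be used.
By symmetry, $m_x$ is the long-time probability that the two extreme copies differ at $x$.

First, let $d(t)$ be the supremum over $x$ of this probability at time $t$.
A vote at a site of degree $z$ leaves a difference with probability at most $c_zd(t)$, where $c_z=z$ for odd $z$ and $c_z=z/2$ for even $z$.
With $c$ the largest $c_z$ on the lattice,
\[
d(t)\le e^{-t}+(1-2q)c\int_0^te^{-(t-s)}d(s)\,ds ,
\]
so $d(t)\to0$ if $(1-2q)c<1$. Hence
\begin{equation}
q_c\le\tfrac13\ \text{ if all } z\le4,\qquad q_c\le\tfrac25\ \text{ if all } z\le6 .
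\label{upper}
\end{equation}

Second, on a connected lattice with $0<q<1/2$, if one $m_x$ is positive then all are.
Indeed, let $y\sim x$.
With positive probability, independently of the past, the following happens in one unit of time: $x$ receives no mark, noise sets the other neighbors of $y$ so that $x$ is decisive, and $y$ votes with a suitable coin.
A difference at $x$ is then passed to $y$.

\subsection{A criterion for order}

Let a doubly periodic lattice be partitioned into translates $U_v$, $v\in\mathbb Z^2$, of a finite set $U=U_0$.
Each \emph{cell} $U_v$ contains a translate $K_v$ of a nonempty \emph{core} $K\subset U$.
The cells $v-e_1$ and $v-e_2$ are the \emph{inputs} of $v$, and we write $K^i=K_{-e_i}$.

A set is \emph{plus} if all its spins are $+1$.
It is \emph{firm} if each of its sites has strictly more than half of its neighbors in the set.
A firm plus set stays plus until a noise mark falls in it.
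The \emph{closure} $[A]$ is obtained from $A$, as in bootstrap percolation, by repeatedly adding sites of $U$ that have at least half of their neighbors in the current set.
The criterion has three conditions.

(C1) $K$ is firm.

(C2) For $i=1,2$ and each $s\in K$, there is $F\subset U\setminus\{s\}$ such that $F\cup K^i$ is firm, $F\subset[K\cup K^i]$, and $K\subset[F\cup K^i]$.

(C3) There are sites $s_1,\dots,s_r\in U$ and subsets $A_0=\emptyset,A_1,\dots,A_r=K$ of $U$ such that, for $1\le j\le r$, the set $A_j\cup K^1\cup K^2$ is firm and
\[
A_j\subset[A_{j-1}\cup\{s_j\}\cup K^1\cup K^2].
\]

Condition (C2) says that one plus input lets a plus core repair any single error.
Condition (C3) says that two plus inputs let isolated noise marks convert the core step by step.
Neither assumes anything about the other spins.

\medskip\noindent\textbf{Proposition.}
\emph{Assume (C1)--(C3). For every $\kappa\ge1$ and $\epsilon>0$ there is $q_0>0$ such that, whenever $0<q_\pm<q_0$ and $1/\kappa\le q_+/q_-\le\kappa$, the core is plus with $\mu^+$-probability at least $1-\epsilon$ and minus with $\mu^-$-probability at least $1-\epsilon$.}
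\medskip

The proof uses the following published result \cite{Toom}; see also Refs.~\cite{Swart,Chakraborty}.

\medskip\noindent\textbf{Toom's theorem.}
\emph{Let $\varphi$ be a nonconstant monotone Boolean function of finitely many sites of $\mathbb Z^2$.
Suppose that the convex hulls of the minimal sets on which ones force $\varphi=1$ have no common point.
Let $\xi_0\equiv1$, and let $\xi_{l+1}(u)\ge\varphi(\xi_l(u+\cdot))$ unless $(u,l)$ belongs to a random set $\mathcal B$.
If $P(S\subset\mathcal B)\le\delta^{|S|}$ for all finite $S$, then $P(\xi_l(u)=0)\le f(\delta)$ for all $u$ and $l$.
Here $f$ depends only on $\varphi$, and $f(\delta)\to0$ as $\delta\to0$.}
\medskip

The idea of comparing continuous-time dynamics with such a rule on large blocks comes from Refs.~\cite{Bramson,Gray} and is developed in Ref.~\cite{Chakraborty}.
In those works the noiseless dynamics removes droplets.
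Here every uniform core is frozen without noise, so the comparison must be made on the time scale $1/q_+$.

\subsection{Proof of the Proposition}

By symmetry it suffices to treat $\mu^+$.
Put $\rho=(1+\kappa)|U|$, so that noise marks arrive in a cell at rate at most $\rho q_+$.
Assume $q_++q_-\le1/2$ and $2rq_+\le1$.

\emph{Words and slots.}
A \emph{word} is a sequence of at most $|U|$ sites of one cell.
It is \emph{played} when consecutive marks of that cell fall on these sites in order and are all votes with coin $+1$.
Suppose that $A$ is plus and that its part outside $U$ stays plus.
Then playing the word that lists $[A]\setminus A$ in order of addition makes $[A]$ plus.

Divide time into \emph{slots} of length $1/q_+$, and each slot into $2r$ equal parts.
A slot is \emph{successful} for a cell if two things happen.
First, the cell and its inputs receive exactly $r$ noise marks in the slot, the $j$th being a plus mark at the site $s_j$ of the cell during part $2j-1$.
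Second, the votes in the cell during the unit of time after the $j$th mark play exactly the word for step $j$ of (C3).
The probability of success is at least
\begin{equation}
p=(2r)^{-r}e^{-3\rho}\left[(4e)^{|U|}\,|U|!\right]^{-r}>0 ,
\end{equation}
uniformly in $q_\pm$. Different slots are independent.

\emph{Good blocks.}
Fix integers $a>2$ and $M$ with
\begin{equation}
(ea)^2(1-p)^{a-2}<1,\qquad M-1>e\rho a .
\label{constants}
\end{equation}
Group the cells into $N\times N$ blocks indexed by $u\in\mathbb Z^2$.
The $i$th \emph{arm} of block $u$ consists of the blocks $u-e_i,\dots,u-Me_i$.
Let $\Lambda$ be the union of the block and its two arms, and consider $n=aN$ slots, of total duration $T=aN/q_+$.
The noise marks in $\Lambda$ cut $(0,T)$ into \emph{gaps}.
The block is \emph{good} if the following three events occur.

(E1) Every gap has length at least $2$, and in each half of each gap every word is played in every cell of $\Lambda$.

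(E2) None of the $2N$ lines of cells running along an arm into the block has noise marks, at increasing times, in each of its first $h=(M-1)N$ cells, taken in order from the far end.

(E3) There is no sequence of cells $v_n,\dots,v_0$ of the block, with $v_{k-1}\in\{v_k,v_k-e_1,v_k-e_2\}$, such that slot $k$ is unsuccessful for $v_k$ whenever $v_{k-1}=v_k$.

Counting increasing sequences of marks, we see that (E2) fails with probability at most
\[
2N\frac{(\rho aN)^h}{h!}\le 2N\Big(\frac{e\rho a}{M-1}\Big)^{h}.
\]
A sequence in (E3) moves fewer than $2N$ times, so there are at most
$N^2\sum_{j\le2N}\binom nj2^j\le N^2(ea)^{2N}$ of them.
Thus (E3) fails with probability at most
\[
N^2(ea)^{2N}(1-p)^{(a-2)N}.
\]
By Eq.~(\ref{constants}), both bounds vanish as $N\to\infty$, uniformly in $q_\pm$.

For fixed $N$, the number of noise marks in $\Lambda$ is Poisson with bounded mean, and their times are uniform in $(0,T)$.
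As $q_+\to0$, the shortest gap therefore diverges in probability.
The votes are independent of the noise and have rate at least $1/2$, so the probability of (E1) tends to one.
Choosing first $N$ and then $q_0$, we can make the probability $\delta_0$ that a block is not good as small as desired.

\emph{Holding.}
Assume from now on that the block is good.
Call a cell of $\Lambda$ \emph{up} in a gap if its core is plus throughout the second half of that gap.
By (C1), a core that is plus at time $0$ is up in the first gap.
We claim:

(H) A cell that is up in one gap is up in the next, unless the mark separating the gaps falls in its core and neither of its inputs was up in the earlier gap.

If the mark misses the core, this follows from (C1).
Otherwise let it fall at $s$, let input $i$ be up, and take $F$ from (C2).
By (E1), the set $F\cup K^i$ becomes plus in the second half of the earlier gap.
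It is firm and does not contain $s$, so it stays plus through the next gap.
In the first half of that gap, a word restores $K$.
This proves (H).

Now let $w_0,w_1,\dots,w_m$ be successive cells of a line in (E2), starting at its far end, with all their cores plus at time $0$.
Suppose that $w_m$ fails to be up in some gap.
By (H), its first failure is preceded by a noise mark in $w_m$, and that mark is preceded by a failure of $w_{m-1}$.
Induction gives noise marks in $w_0,\dots,w_m$ at increasing times, which (E2) excludes for $m\ge h$.

Hence, if the cores of arm $i$ are plus at time $0$, the cells of block $u-e_i$ are up in all gaps.
If the cores of block $u$ are also plus at time $0$, they are plus at time $T$.

\emph{Growth.}
Suppose instead that the cores of both arms are plus at time $0$.
Call a cell \emph{secure at stage $k$} if it is up in every gap that ends at or after time $k/q_+$.
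We have just shown that the cells of blocks $u-e_1$ and $u-e_2$ are secure at every stage.

Let both inputs of a cell $v$ be secure at stage $k-1$, and let slot $k$ be successful for $v$.
The input cores are plus just before the first of the $r$ marks, and they receive no noise in the slot.
By (C3), the marks and their words make $A_1,\dots,A_r=K$ plus in turn.
So $v$ is up in the gap that begins at the last of these marks, and by (H) it is up in all later gaps.
Thus $v$ is secure at stage $k$.

It follows that if a cell of the block is not secure at stage $k$, there are two possibilities.
Either one of its inputs, necessarily inside the block, is not secure at stage $k-1$, or slot $k$ is unsuccessful and the cell itself is not secure at stage $k-1$.
Tracing back from stage $n$ would produce a sequence forbidden by (E3).
All cores of the block are therefore plus at time $T$.

\emph{Comparison.}
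Start from the all-plus state, and let $\xi_l(u)=1$ if all cores of block $u$ are plus at time $lT$.
If the block is good during $(lT,(l+1)T)$, we have shown that
\begin{equation}
\xi_{l+1}(u)\ge\mathrm{maj}\Big(\xi_l(u),\prod_{j=1}^M\xi_l(u-je_1),\prod_{j=1}^M\xi_l(u-je_2)\Big).
\end{equation}
The three minimal sets of this rule have as convex hulls the segments $[-M,0]\times\{0\}$ and $\{0\}\times[-M,0]$, and a subset of the half-plane $x+y\le-1$.
These have no common point.
The rule does not depend on $N$ or $q_\pm$.

Goodness is independent for different $l$, and for distinct blocks whose coordinates agree modulo $M+1$.
Toom's theorem thus applies with $\delta=\delta_0^{1/(M+1)^2}$.
Taking $\delta_0$ small and letting $l\to\infty$ completes the proof. \hfill$\square$

\section{Results and Discussion}

\subsection{The square lattice with point-like defects}

Let $L\ge8$. Divide the square lattice into translates of $K=[1,L]^2$, and remove the following bonds.
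\begin{itemize}
\item Of the $L$ bonds joining two adjacent squares, remove the first two and the last two.
\item In each square, remove $(1,2)$--$(2,2)$, $(2,1)$--$(2,2)$, and $(3,3)$--$(4,3)$.
\end{itemize}
This removes one cluster of eleven bonds per period (Fig.~\ref{defect}), a fraction $11/(2L^2)$ of all bonds.
The resulting lattice $G_L$ is connected and contains every site.

\begin{figure}[t]
\begin{verbatim}
    4   o--o--o--o--o--o--o--o
        |  |  |  |  |  |  |  |
    3   o--o--o--o--o--o  o--o
        |  |  |  |  |  |  |  |
    2   o--o--o  o  o--o--o--o
        |  |  |  |     |  |  |
    1   o--o--o  o--o--o--o--o
        |              |  |  |
    0   o--o--o  o--o--o--o--o
        |  |  |  |  |  |  |  |
   -1   o--o--o  o--o--o--o--o
        |  |  |  |  |  |  |  |
   -2   o--o--o--o--o--o--o--o
       -2 -1  0  1  2  3  4  5
\end{verbatim}
\caption{The defect of $G_L$, repeated with period $L$ in both directions.}
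\label{defect}
\end{figure}

\medskip\noindent\textbf{Theorem 1.}
\emph{For every $L\ge8$, the MVM on $G_L$ has $0<q_c\le1/3$, and $\min_xm_x\to1$ as $q\to0$.
For every fixed ratio $q_+/q_-\in(0,\infty)$, the states $\mu^+$ and $\mu^-$ have opposite magnetizations in sign when the noise is small enough.}
\medskip

\emph{Proof.}
By the Proposition and Eq.~(\ref{upper}), it suffices to verify the criterion with $U=K$.
The sites of degree two are the four corners of $K$ together with $(1,2)$, $(2,1)$, and $(2,2)$.
The sites with a neighbor outside $K$, called \emph{ports}, are the boundary sites whose coordinate along the side lies in $[3,L-2]$.
Each port has degree four and exactly one outside neighbor.
This gives (C1).

\begin{table*}[t]
\caption{\label{sets}The sets $D$ used to verify (C2) on $G_L$ when the lower input is plus.
The sets $D_5$ and $D_6$ are the images of $D_3$ and $D_4$ under $(x,y)\mapsto(y,x)$.}
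\begin{ruledtabular}
\begin{tabular}{llll}
 & $D$ & Sites of $K\setminus D$ adjacent to $D$ & Order in which the closure restores $D$\\
\hline
$D_1$ & $\{1\}\times[1,L]$, $(2,1)$, $(3,1)$ & $\{2\}\times[3,L]$, $(3,2)$, $(4,1)$ & $(1,L)$ down to $(1,1)$; $(2,1)$; $(3,1)$\\
$D_2$ & $[1,2]\times[1,L-2]$ & $\{3\}\times[1,L-2]$, $[1,2]\times\{L-1\}$ & $(2,L-2)$ down to $(2,2)$; column 1 downward; $(2,1)$\\
$D_3$ & $\{L\}\times[1,L]$ & $\{L-1\}\times[1,L]$ & upward\\
$D_4$ & $[L-1,L]\times[3,L-2]$ & $\{L-2\}\times[3,L-2]$, $[L-1,L]\times\{2,L-1\}$ & column $L-1$ upward; column $L$ upward\\
$D_7$ & $(2,2)$, $(3,2)$ & $(2,3)$, $(3,1)$, $(3,3)$, $(4,2)$ & as listed\\
$D_8$ & $(L,1)$, $(L-1,1)$ & $(L,2)$, $(L-1,2)$, $(L-2,1)$ & as listed\\
\end{tabular}
\end{ruledtabular}
\end{table*}

For (C2), consider first the lower input $K^2$, and look for $F=K\setminus D$ with $s\in D$.
Call a site \emph{sensitive} if it has degree two or is a port on the left, right, or top side.
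The set $F\cup K^2$ is firm provided that no site of $F$ has two neighbors in $D$ and no sensitive site of $F$ has one.

Table~\ref{sets} gives eight sets $D$ with these properties.
Each site in its third column is not sensitive and has exactly one neighbor in $D$.
The last column shows that $K\subset[F\cup K^2]$; a site of degree two needs one neighbor to be added, and any other site needs two.

These eight sets contain every site of $K$ adjacent to a sensitive site.
For the left, right, and top ports, use $D_1\cup D_2$, $D_3\cup D_4$, and $D_5\cup D_6$, respectively.
The neighbors of the sites of degree two lie in $D_1\cup D_3\cup D_5$, except for $(2,3)\in D_2$, $(3,2)\in D_7$, and $(L-1,1)\in D_8$.
For any $s$ outside the eight sets, $D=\{s\}$ therefore works.

The left input is treated by reflection in the diagonal.
The reflection only replaces the missing bond $(3,3)$--$(4,3)$ by $(3,3)$--$(3,4)$.
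Neither bond has an end in any $D_j$ or at a sensitive site, so the argument is unchanged.

For (C3), use four steps, with both inputs present.

(i) Take $s_1=(2,3)$.
The closure adds $(1,3)$, $(1,2)$, $(1,1)$, $(2,1)$, $(3,1)$, $(2,2)$, $(3,2)$, and $(3,3)$, in this order.
Put $A_1=[1,3]^2$.
Together with the inputs it is firm, because its corner $(3,3)$ has degree three.

(ii) From $A_1$, the closure fills rows 1 and 2 from left to right up to column $L-2$.
With $s_2=(L,2)$ it also adds $(L,1)$, $(L-1,1)$, and $(L-1,2)$.
Put $A_2=A_1\cup([1,L]\times[1,2])$.
The new corner $(L,2)$ has degree three, so firmness is preserved.

(iii) In the same way, $s_3=(2,L)$ gives $A_3=A_2\cup([1,2]\times[1,L])$.

(iv) Take $s_4=(4,3)$.
Every remaining site is bonded to both its left and its lower neighbor.
The closure thus fills the rest of $K$ row by row, and $A_4=K$. \hfill$\square$

\subsection{The eleven Archimedean lattices}

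\noindent\textbf{Theorem 2.}
\emph{For each Archimedean lattice and each $\eta>0$, there is a connected doubly periodic subgraph that contains all but a fraction $\eta$ of the sites and bonds, and on which the MVM has $0<q_c\le2/5$.
For all sufficiently small $q>0$, $m_x>0$ at every site of the subgraph.
For every fixed ratio $q_+/q_-\in(0,\infty)$, $\mu^+\ne\mu^-$ when the noise is small enough.}
\medskip

\emph{Proof.}
We construct a planar graph $\Gamma$, verify the criterion for its subdivisions, and then embed one of them.

\emph{The graph.}
A cell of $\Gamma$ contains five disjoint triangles $T_1,\dots,T_5$, three \emph{outlets} $x_1,x_2,x_3$, a \emph{gate} $g$, and a leaf $P$.
Each corner of a triangle carries exactly one edge leaving that triangle.
The edges within the cell, apart from the sides of the triangles, are
\begin{gather*}
T_1T_2,\quad T_2T_3,\quad T_3T_4,\quad T_4T_5,\quad gT_3,\quad x_3P,\\
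x_1T_1,\quad x_1T_2,\quad x_2T_4,\quad x_2T_5,\quad x_3T_5,\quad x_3T_1 .
\end{gather*}
For $i=1,2$, the outlet $x_i$ of cell $v$ is also joined to the gate of cell $v+e_i$.
All vertices except $P$ have degree three, and we call them \emph{hubs}.

To draw $\Gamma$ in the plane, draw $T_1T_2T_3T_4T_5x_3$ as a ring with $x_1$, $g$, and $x_2$ outside it.
The outgoing edges then occur in the cyclic order $x_1,g,g,x_2,x_3$.
Direct them east, south, west, north, and northeast, the last one ending at $P$.
No edges cross.

\emph{The criterion.}
Replace the edges of $\Gamma$, periodically, by paths of arbitrary lengths, and replace $P$ by any finite connected graph, the \emph{patch}.
Assign each path between cells to the cell of its gate.
Let $K$ consist of the corners and outlets of the cell and the paths between them.

The closure fills a path of the cell as soon as one of its ends is present.
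It therefore adds a hub once two of its neighbors in $\Gamma$ are present.
Also, a set of hubs, with the paths between them, is firm if each hub has two $\Gamma$-neighbors in the set.
This gives (C1).

For (C2), note that $g\in[K\cup K^i]$.
Let $H$ consist of $g$ and the hubs of $K$.
Every corner has three $\Gamma$-neighbors in $H$.
Every outlet of $H$, and its gate, has two in $H\cup K^i$.

Given $s\in K$, choose a corner $t$ such that $s$ is $t$, or lies on a path ending at $t$, or is an outlet adjacent to $t$ in $\Gamma$.
Delete $t$ from $H$.
If the neighbor $y$ of $t$ outside its triangle is an outlet or the gate, delete $y$ too.
The corners adjacent to $y$ lie in different triangles, so each remaining corner loses at most one neighbor.
The remaining outlets and gate lose none.

Let $F$ consist of the remaining hubs and the paths between them, together with the path from $g$ to $K^i$ if $g$ remains.
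Then $s\notin F$, $F\subset[K\cup K^i]$, and $F\cup K^i$ is firm.
The closure restores $t$ from the other two corners of its triangle, and then restores $y$.
This proves (C2).

For (C3), the closure of the two inputs contains $g$.
Take the triangles in the order $T_3,T_2,T_1,T_4,T_5$.
Each has a corner adjacent to $g$ or to an earlier triangle; let $s_j$ be a different corner of the $j$th triangle.
The closure then adds the first corner, and after it the third.
For $j\le4$, let $A_j$ be the union of the first $j$ triangles with their sides, which is firm.
The fifth closure also contains the outlets, so $A_5=K$.

\emph{The embedding.}
Draw $\Gamma$ with the periods of the given Archimedean lattice.
Represent its vertices by disjoint closed polygons, and its edges by disjoint polygonal arcs that meet only the polygons at their ends.
Everything except $P$ can be drawn in a thin neighborhood of the boundaries of the period parallelograms.
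So the polygons of the leaves can be made to cover more than a fraction $1-\eta/2$ of the plane.
Magnify the drawing by a large integer.

For each polygon or arc $Z$, let $G(Z)$ be the union of the perimeters of the lattice tiles that meet $Z$.
This is a connected subgraph within a bounded distance of $Z$.
For large magnification, $G(Z)$ and $G(Z')$ intersect exactly when $Z$ and $Z'$ do.
Make the following choices in one period and translate them.
\begin{itemize}
\item For each arc, keep a shortest path in $G(Z)$ between the subgraphs of its two end polygons.
\item For each hub, three such paths end at distinct sites of $G(Z)$. Keep a minimal tree in $G(Z)$ joining these sites. With the three paths attached, this tree has one site of degree three and all others of degree two.
\item For each leaf, keep all of $G(Z)$ as the patch.
\end{itemize}
The result is a connected subgraph of the form treated above.
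It contains every site and bond lying in the polygons of the leaves, and hence all but a fraction $\eta$ of them for large magnification.

The Proposition gives $\mu^+\ne\mu^-$, and for unbiased noise it gives $m_x>0$ on the cores.
Positivity extends to all sites by connectedness, and Eq.~(\ref{upper}) gives $q_c\le2/5$. \hfill$\square$

\subsection{Discussion}

The two theorems have different strengths.
In Theorem~1 the defects are isolated and of fixed size, and the whole lattice becomes almost fully magnetized.
Theorem~2 covers all eleven lattices, but its removed bonds form lines.
There the order is sustained by a thin network, and the magnetization induced in the patches is only shown to be positive.
On $\Gamma$ itself all degrees are odd, so the existence of order does not depend on the convention for ties.

In both constructions, a cell copies its two inputs when they agree, and one agreeing input protects it against any single error.
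This is Toom's rule, although every bond is reciprocal and every site has the same noise and update rate.
It explains why coexistence survives an arbitrarily large fixed bias.
The Ising ferromagnet on the same graphs has a unique Gibbs state in any nonzero field \cite{Lebowitz}.
Thus an arbitrarily weak periodic dilution gives the MVM a phase diagram that is not of Ising type: it has a whole region of coexistence, as found in Ref.~\cite{Bennett} for directed rules.
This does not conflict with the Ising exponents reported for unbiased noise \cite{Yu}.

The method has definite limits.
The threshold $q_0$ depends on the period and is not estimated, so $L$ cannot be sent to infinity at fixed $q$.
Order is proved at small noise and disorder at large noise, but we do not prove that only one transition lies between them.
Finally, each undiluted Archimedean lattice is invariant under a half-turn.
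Heuristically, this prevents a flat wall from drifting under unbiased noise, so we expect that a different argument is needed there.

\section{Conclusion}

A phase transition was proved for the MVM on the square lattice with an arbitrarily sparse periodic array of eleven-bond defects, and on arbitrarily weak periodic dilutions of all eleven Archimedean lattices.
The proof reduces the existence of order to three finite conditions on a unit cell.
On these lattices the ordered phases also withstand biased noise.
A proof of order on the undiluted lattices, and of the Ising values of the exponents, remains open.

\end{document}
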